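\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\sm}{\setminus}
\newcommand{\de}{\delta}

\begin{document}

\title{Odd lines, internal nuclei and $(q+1)$-sets with large non-hitting index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-hitting index of a point set in $PG(2,q)$ is the number of lines missing it. Among $(q+1)$-sets it is largest for arcs. The main theorems of Li and Pott bound it for all other $(q+1)$-sets and, for even $q$, determine the sets with the second and third largest values. In this paper, we give short proofs of both theorems, including the equality cases and the small planes. For even $q$, we count the lines meeting the set in an odd number of points, using an explicit family of linearly independent polynomials. For odd $q$, we count internal nuclei, which correspond to roots of one polynomial in one variable. Neither the algebraic envelope of an arc nor the extension theorems for $q$-arcs are needed.
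\end{abstract}

\section{Large non-hitting index: one count for each parity}\label{sec-1}

This paper gives simpler proofs of the main theorems of Li and Pott \cite[Theorems 2.8 and 2.9]{LP}, which concern $(q+1)$-sets of $PG(2,q)$ missed by almost as many lines as a conic. We begin with the terminology. A line meeting a point set in exactly $i$ points is an $i$-secant, and is called external if $i=0$ and a tangent if $i=1$.

\begin{definition}
Let $D$ be a point set in $PG(2,q)$.
\begin{itemize}
\item[(1)] The number of $i$-secants to $D$ is $u_i(D)$, and $u_0(D)$ is the non-hitting index of $D$.
\item[(2)] A line is long if it contains at least three points of $D$. A set without long lines is an arc. An arc $A\subset D$ is $D$-maximal if it lies in no larger arc contained in $D$.
\item[(3)] A line is odd if it contains an odd number of points of $D$. The number of odd lines is $\de(D)$, and $D$ is an even set if $\de(D)=0$.
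\end{itemize}
\end{definition}

\begin{definition}
Let $S$ be a $(q+1)$-set in $PG(2,q)$. The defect of $S$ and the weight of a point $P\in S$ are
$$
d(S)=\sum_{i\ge3}\binom{i-1}{2}u_i(S), \qquad w(P)=\sum_{\ell\ni P,\ \ell\text{ long}}\big(|\ell\cap S|-2\big).
$$
A point of weight $0$ is an internal nucleus of $S$.
\end{definition}

We shall see that $u_0(S)=\frac{q(q-1)}{2}-d(S)$. The theorems of Li and Pott can therefore be stated as follows.

\begin{result}[\cite{LP}]\label{res-LP}
Let $S$ be a $(q+1)$-set in $PG(2,q)$ other than an arc.
\begin{itemize}
\item[(1)] If $q$ is even, then $d(S)\ge\frac q2-1$. For $q\ge16$, the sets of defect $\frac q2-1$ and $\frac q2$ are exactly those of type $1$ and type $2$ in Example~\ref{exam-oval}, respectively.
\item[(2)] If $q\ge9$ is odd, then $d(S)\ge\lfloor\frac{q-1}{3}\rfloor$. In case of equality, $S$ has an $S$-maximal arc of size $q+1-\lfloor\frac{q-1}{3}\rfloor$.
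\item[(3)] For $q\le8$, the extremal sets are as listed in {\rm\cite[Lemmas A.1 and A.2]{LP}}.
\end{itemize}
\end{result}

\begin{remark}
The proof in {\rm\cite{LP}} chooses an $S$-maximal arc and an auxiliary pro-arc set, and distinguishes cases according to their sizes. It relies on Segre's algebraic envelopes {\rm\cite[Theorems 10.1 and 10.4]{Hirs}} and on the extendability of $q$-arcs {\rm\cite[Corollary 10.13 and Theorem 10.28]{Hirs}}. We work with $S$ itself and use none of these. The only facts we quote are the numbers of tangents to a $(q+1)$-arc through a point, which serve to compute the defect of the examples, and the basic properties of frames and conics, which are used for $q\le5$.
\end{remark}

The paper is arranged as follows. In Section~\ref{sec-2}, we state one lemma for each parity of $q$ and deduce the two theorems. Section~\ref{sec-3} discusses the earlier work on which we draw. The two lemmas are proved from first principles in Appendix~\ref{sec-A}, and the small planes are treated in Appendix~\ref{sec-B}.

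\section{Determining the $(q+1)$-sets of small defect}\label{sec-2}

Throughout, $S$ is a $(q+1)$-set in $PG(2,q)$, and we write $u_i=u_i(S)$ and $d=d(S)$. Two sets differ in $k$ points if their symmetric difference has size $k$. We first record what double counting gives.

\begin{proposition}\label{prop-count}
We have $u_0=\frac{q(q-1)}{2}-d$. Each $P\in S$ lies on $w(P)+1$ tangents, and
$$
\sum_{P\in S}w(P)\le3d, \qquad \de(S)\le q+1+\sum_{i\ge3}(i-1)^2u_i\le q+1+4d.
$$
\end{proposition}
\begin{proof}
From $\sum u_i=q^2+q+1$, $\sum iu_i=(q+1)^2$ and $\sum i(i-1)u_i=q(q+1)$, we get $2u_0+2d=\sum(i-1)(i-2)u_i=q(q-1)$. The sum of $|\ell\cap S|-2$ over all lines through $P$ is $-1$, so $P$ lies on $w(P)+1$ tangents. Hence
$$
u_1-(q+1)=\sum_{P\in S}w(P)=\sum_{i\ge3}i(i-2)u_i.
$$
Now use $\de(S)\le u_1+\sum_{i\ge3}u_i$, together with $i(i-2)\le3\binom{i-1}{2}$ and $(i-1)^2\le4\binom{i-1}{2}$ for $i\ge3$.
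\end{proof}

The following sets are those of \cite[Examples 2.2 and 2.3]{LP}, with the same numbering of the two types.

\begin{example}\label{exam-oval}
Let $T$ be a $(q+1)$-arc, $P\in T$ and $Q\notin T$. If $S=(T\sm\{P\})\cup\{Q\}$ is not an arc, we call it a modified oval. Its defect is the number of $2$-secants to $T$ which contain $Q$ and miss $P$. The lines through $Q$ are described in {\rm\cite[Corollary 8.8 and Table 8.2]{Hirs}}.
\begin{itemize}
\item[(1)] For even $q$, the point $Q$ lies on one tangent and $\frac q2$ $2$-secants to $T$. Thus $d=\frac q2-1$ if $PQ$ is a $2$-secant to $T$ (type $1$), and $d=\frac q2$ otherwise (type $2$).
\item[(2)] For odd $q$, the point $Q$ lies on two tangents and $\frac{q-1}{2}$ $2$-secants to $T$, or on no tangent and $\frac{q+1}{2}$ $2$-secants. Thus $d=\frac{q-3}{2}$ if $Q$ lies on two tangents, both missing $P$ (type $1$), and $d=\frac{q-1}{2}$ otherwise (type $2$).
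\end{itemize}
\end{example}

By Proposition~\ref{prop-count}, a set of small defect has few odd lines and few points of positive weight. The next two lemmas exploit these two facts. Their proofs are in Appendix~\ref{sec-A}.

\begin{lemma}\label{lem-even}
Let $q$ be even and $D$ a point set. If a point $P$ of the plane lies on exactly $s$ odd lines, then at least $s(q+1-s)$ odd lines miss $P$.
\end{lemma}

\begin{lemma}\label{lem-odd}
Let $q$ be odd. If $S$ has a point of weight $w\ge1$, then $S$ has at most $2w+2$ internal nuclei.
\end{lemma}

Following Sz\H{o}nyi and Weiner \cite{WS,SW}, we use Lemma~\ref{lem-even} to get rid of odd lines by changing one point at a time.

\begin{lemma}\label{lem-near}
Let $q\ge8$ be even. A point set $D$ with $\de(D)<4(q-2)$ differs from an even set in at most three points.
\end{lemma}
\begin{proof}
We use induction on $\de(D)$, the case $\de(D)=0$ being trivial. Let $P$ be a point of the plane lying on the largest number $s$ of odd lines. Lemma~\ref{lem-even} and a count along one odd line give
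$$
s(q+2-s)\le\de(D)\le1+(q+1)(s-1).
$$
Comparing the outer terms gives $s(s-1)\ge q$, so $s\ge4$. As $s(q+2-s)<4(q-2)$, it follows that $s\ge q-1$. Adding $P$ to $D$, or deleting it from $D$, therefore lowers the number of odd lines. By induction, the symmetric difference $K$ of $D$ and some even set has at most four points. If $|K|=4$, then $K$ has at least $4(q-2)$ tangents. These are odd lines of $D$, a contradiction.
\end{proof}

We can now prove the two theorems. Lines are called separate if no two of them share a point of $S$.

\begin{theorem}\label{thm-even}
Let $q$ be even and suppose that $S$ is not an arc. Then $d\ge\frac q2-1$. Moreover, $d\le\frac q2$ if and only if $S$ is a modified oval, or $q=8$ and the long lines of $S$ are
\begin{itemize}
\item[(a)] three separate $3$-secants $(d=3)$, or
\item[(b)] a $4$-secant and a $3$-secant, which are separate $(d=4)$, or
\item[(c)] four $3$-secants, no three of which share a point of $S$ $(d=4)$.
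\end{itemize}
\end{theorem}
\begin{proof}
All the listed sets have defect $\frac q2-1$ or $\frac q2$, so it suffices to show that a set with $d\le\frac q2$ is listed. Let $q\ge16$; for $q\le8$, see Appendix~\ref{sec-B}. Then $\de(S)\le3q+1<4(q-2)$, so $S$ differs from an even set $E$ in at most three points. Each of the $q+1$ lines through a point of $E$ contains an odd number of further points of $E$. Hence $|E|$ is even and at least $q+2$, which leaves two cases.
\begin{itemize}
\item[(I)] $|E|=q+2$. Then $E$ is an arc. As $S\not\subset E$, the set $S$ arises from $E$ by deleting two points and adding one. So $S$ is a modified oval.
\item[(II)] $|E|=q+4$. Then each point of $E$ lies on one $4$-secant and $q$ $2$-secants to $E$. So the long lines of $E$ are $\frac q4+1$ $4$-secants which partition $E$, and $S$ arises from $E$ by deleting three points.
\end{itemize}
In case (II), a $4$-secant which loses $j$ points contributes at least $3-2j$ to $d$. This gives $d\ge3(\frac q4+1)-6>\frac q2$, a contradiction.
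\end{proof}

\begin{theorem}\label{thm-odd}
Let $q$ be odd and suppose that $S$ is not an arc. Then $d\ge\lfloor\frac{q-1}{3}\rfloor$. In case of equality, $S$ has an $S$-maximal arc $A$ of size $q+1-d$, such that each point of $S\sm A$ lies on exactly one $2$-secant to $A$, and the line joining any two points of $S\sm A$ is external to $A$.
\end{theorem}
\begin{proof}
We may assume that $3d\le q-1$. Let $m$ be the number of points of positive weight, and $w$ the least positive weight. Lemma~\ref{lem-odd} says that $q+1-m\le2w+2$, so
\begin{equation}\label{eqn-chain}
mw\le\sum_{P\in S}w(P)\le3d\le q-1\le m+2w.
\end{equation}
Suppose that $w\ge2$. The outer terms give $(m-2)(w-1)\le2$, so $m\le4$. Two long lines cover at least five points of $S$, so there is only one long line. Then $(m,w,d)=(4,2,3)$, which violates \eqref{eqn-chain}.

Hence $w=1$, and \eqref{eqn-chain} gives $q-3\le3d\le q-1$, that is, $d=\lfloor\frac{q-1}{3}\rfloor$. It also shows that at most two points have weight greater than $1$. Thus each long line contains a point of weight $1$, so it is a $3$-secant and the only long line through that point. Deleting one such point from each of the $d$ long lines leaves the required arc $A$.
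\end{proof}

Together with Example~\ref{exam-oval}, the two theorems give Result~\ref{res-LP}(1)(2). Part (3) is derived in Appendix~\ref{sec-B}.

\section{Earlier work and a remaining problem}\label{sec-3}

In this section, we indicate where the ingredients come from. The two theorems, the examples and the formula for $u_0$ are due to Li and Pott \cite{LP}, whose proof builds on \cite{BB,BDMS}. Further results on the non-hitting index, including polynomial representations of the modified ovals, are in \cite{HKP}.

\begin{itemize}
\item[(1)] For even $q$, the closest work is the stability theorem for even sets of Sz\H{o}nyi and Weiner \cite{WS}, extended to multisets in \cite{SW}. For large $q$, it is much stronger than Lemma~\ref{lem-near}. The inequality of Lemma~\ref{lem-even} is essentially theirs, and so is the way it is used in Lemma~\ref{lem-near}. They derive it from a resultant-type bound on greatest common divisors of polynomials. We replace this by a triangularity argument, of the kind familiar from the linear algebra method, which applies to every even $q$. The sets $E$ in case (II) are the $(q+4)$-sets of type $(0,2,4)$ studied by Korchm\'aros and Mazzocca \cite{KM}.
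\item[(2)] For odd $q$, identity \eqref{eqn-segre} below is a form of Segre's lemma of tangents \cite{Seg}, and removing its sign by squaring is also Segre's idea. The lemma of tangents was applied to internal nuclei by Bichara and Korchm\'aros \cite{BK} and by Wettl \cite{Wet}, who showed that the internal nuclei of a $(q+1)$-set lie on a conic. A version allowing long lines is used by Ball and Csajb\'ok \cite{BC}. Lemma~\ref{lem-odd} combines these ideas with a count of roots.
\end{itemize}

The contribution of this paper is the direct reduction of both theorems to Lemmas~\ref{lem-even} and \ref{lem-odd}, together with the short proofs of these lemmas. We do not improve the bound for odd $q$, so the following question from \cite{LP} is not settled here.

\medskip
\noindent{\bf Open Problem:} For odd $q$, does every $(q+1)$-set other than an arc have defect at least $\frac{q-3}{2}$?

\section*{Appendix}
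\appendix

\section{Proofs of Lemmas~\ref{lem-even} and \ref{lem-odd}}\label{sec-A}

The first proof uses that $\sum_{t\in\Fq}t^k$ is $0$ for $0\le k\le q-2$ and is $-1$ for $k=q-1$.

\begin{proof}[Proof of Lemma~\ref{lem-even}]
Deleting $P$ from $D$ interchanges $s$ and $q+1-s$ and does not affect the lines missing $P$. So we may assume that $P\notin D$, and also that $1\le s\le q$.

Pass to the dual plane, with $P$ as the line at infinity. The points of $D$ become affine lines in $\Fq^2$. The odd lines missing $P$ become the set $\Omega$ of points lying on an odd number of these affine lines. The odd lines through $P$ become the directions taken by an odd number of them; let $v_1,\dots,v_s$ be vectors in these directions.

For $h\in\Fq[X,Y]$ of degree at most $q-1$, let $h^*$ be its homogeneous part of degree $q-1$. The sum of $h$ over an affine line with direction vector $v$ is $-h^*(v)$. Adding over all our affine lines, we obtain in characteristic two
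\begin{equation}\label{eqn-sum}
\sum_{u\in\Omega}h(u)=\sum_{k=1}^s h^*(v_k).
\end{equation}
Let $L_k$ be a nonzero linear form vanishing at $v_k$. As $s\le q$, there is a linear form $M$ vanishing at none of the $v_k$. It suffices to show that the $s(q+1-s)$ polynomials
$$
f_{ij}=L_1\cdots L_{i-1}M^j, \qquad 1\le i\le s,\quad 0\le j\le q-s,
$$
are linearly independent as functions on $\Omega$.

Suppose that a nontrivial combination $f=\sum c_{ij}f_{ij}$ vanishes on $\Omega$. Choose $c_{ij}\ne0$ with $i+j$ largest and, subject to this, with $i$ smallest. Then
$$
h=f\cdot L_{i+1}\cdots L_s\,M^{q-s-j}
$$
has degree at most $q-1$, and only terms $f_{i'j'}$ with $i'+j'=i+j$ and $i'\ge i$ contribute to $h^*$. The contributions with $i'>i$ are divisible by $L_1\cdots L_s$, so they vanish at every $v_k$. The remaining one is $c_{ij}M^{q-s}\prod_{k\ne i}L_k$, which is nonzero at $v_i$ and zero at the other $v_k$. So the right side of \eqref{eqn-sum} is nonzero while the left side is zero, a contradiction.
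\end{proof}

The second proof uses that the product of the elements of $\Fq^*$ is $-1$.

\begin{proof}[Proof of Lemma~\ref{lem-odd}]
We may assume that $S$ has $n\ge3$ internal nuclei. Choose coordinates so that one of them is the common point of the vertical lines, with the line at infinity as its tangent, and another is the origin, with a tangent of slope $0$. The affine part of $S$ is then the graph of a function $f$ on $\Fq$. Write $P_x=(x,f(x))$, let $\mu(x,y)$ be the slope of $P_xP_y$, and define the rational function
$$
F_x(Z)=\frac{Z^q-Z}{\prod_{z\ne x}\big(Z-\mu(x,z)\big)}.
$$
A nonvertical $i$-secant through $P_x$ with slope $c$ contributes the factor $(Z-c)^{2-i}$. So in lowest terms $F_x=U_x/V_x$, where $U_x$ and $V_x$ are products of $w(P_x)+1$ and $w(P_x)$ monic linear factors, respectively.

Suppose that $P_xP_y$ is a $2$-secant with slope $\mu$. The function $g(z)=\mu(z-x)-f(z)+f(x)$ is unchanged when $x$ is replaced by $y$, and $\mu-\mu(x,z)=g(z)/(z-x)\ne0$ for $z\ne x,y$. Since $(Z^q-Z)/(Z-\mu)$ takes the value $-1$ at $\mu$, we get
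\begin{equation}\label{eqn-segre}
F_x(\mu)=-\prod_{z\ne x,y}\frac{z-x}{g(z)}=\frac{1}{(y-x)\prod_{z\ne x,y}g(z)}=-F_y(\mu).
\end{equation}

Let $N$ be the set of the $n-1$ elements $x$ for which $P_x$ is an internal nucleus. For $x\in N$, write $F_x=Z-t_x$. Then \eqref{eqn-segre} reads $t_x+t_y=2\mu(x,y)$ for distinct $x,y\in N$. Taking $y=0$ gives $t_x=2f(x)/x$ for $x\ne0$. As $q$ is odd, distinct nonzero $x,y\in N$ therefore satisfy
$$
\frac{f(x)}{x}+\frac{f(y)}{y}=\frac{f(x)-f(y)}{x-y}, \qquad\text{that is,}\qquad \frac{f(x)}{x^2}=\frac{f(y)}{y^2}.
$$
So there is $\kappa\in\Fq$ with $f(x)=\kappa x^2$ and $t_x=2\kappa x$ for all $x\in N$.

Now let $P_a$ have weight $w\ge1$. The lines $P_aP_x$ with $x\in N$ are $2$-secants, so their $n-1$ slopes $\mu$ are distinct. For each of them, $\kappa x^2-\mu x=f(a)-\mu a$, and \eqref{eqn-segre} gives
$$
F_a(\mu)^2=(\mu-2\kappa x)^2=\mu^2-4\kappa a\mu+4\kappa f(a).
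$$
Thus all these slopes are roots of
$$
U_a(Z)^2-V_a(Z)^2\big(Z^2-4\kappa aZ+4\kappa f(a)\big).
$$
This polynomial is nonzero, since it does not vanish at a root of $V_a$. Its degree is at most $2w+1$, since the leading terms cancel. Hence $n-1\le2w+1$.
\end{proof}

\section{The planes of order at most $8$}\label{sec-B}

In this appendix, we finish the proof of Theorem~\ref{thm-even} and recover the lists in Result~\ref{res-LP}(3). We assume that $S$ is not an arc.

\medskip
\noindent{\bf The case $q\le5$.} Let $d\le\frac q2$ if $q\in\{2,4\}$, and $d=1$ if $q\in\{3,5\}$. The long lines are a single $3$-secant or, for $q=4$, two $3$-secants, which must share a point of $S$. So $S$ contains a $q$-arc. This arc lies on a nondegenerate conic: for $q\le4$ all $q$-arcs are projectively equivalent, and any $5$-arc determines such a conic. Hence $S$ is a modified oval. This proves Theorem~\ref{thm-even} for $q\le4$. By Example~\ref{exam-oval}, it also shows that the sets of defect $1$ are those of type $2$ for $q=3$ and those of type $1$ for $q=5$, which is \cite[Lemma A.2(1)(2)]{LP}.

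\medskip
\noindent{\bf The case $q=7$.} By Theorem~\ref{thm-odd}, we have $d\ge2$, with equality only if $S$ consists of a $6$-arc $A$ and two points which each lie on exactly one $2$-secant to $A$ and are joined by an external line to $A$. Conversely, such sets have defect $2$, as do the modified ovals of type $1$. This is \cite[Lemma A.2(3)]{LP}.

\medskip
\noindent{\bf The case $q=8$.} Let $d\le4$, and suppose that (c) does not hold. If $u_3\le3$, then the long lines are at most three $3$-secants, or one $4$-secant and at most one $3$-secant, so $\de(S)\le22$ by Proposition~\ref{prop-count}. If $u_3=4$, then $\de(S)\le25$, and some $P\in S$ lies on at least three $3$-secants and hence on at least four tangents, so $\de(S\sm\{P\})\le25-7+2=20$. Since $4(q-2)=24$, Lemma~\ref{lem-near} shows in both cases that $S$ differs from an even set in at most four points. Even sets have even size, so this number is at most three.

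We are thus in case (I) or (II) of the proof of Theorem~\ref{thm-even}. In case (II), the three $4$-secants to $E$ retain $(3,3,3)$, $(4,3,2)$ or $(4,4,1)$ points. The first two possibilities are (a) and (b), and the third has $d=6$. This completes the proof of Theorem~\ref{thm-even}.

\medskip
It remains to translate (a), (b) and (c) into the form used in \cite[Lemma A.1]{LP}. In (c), call two long lines adjacent if they share a point of $S$. As $|S|=9$, this graph on four vertices has at least three edges. So it has two disjoint edges, or its edges form a triangle or a star. Deleting the points indicated below leaves an $S$-maximal arc $A$. Each deleted point lies on exactly one $2$-secant to $A$, except in the second row, where it lies on exactly two.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|l|l|c|l|}
\hline
Case & Deleted points & $|A|$ & Their joining lines, relative to $A$ \\ \hline
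(a) & one on each long line & $6$ & three external lines \\ \hline
(c), disjoint edges & the two corresponding intersections & $7$ & one external line \\ \hline
(c), triangle & two intersections, one point on the fourth line & $6$ & one tangent, two external lines \\ \hline
(c), star & the three points on the central line & $6$ & one external line \\ \hline
(b) & two on the $4$-secant, one on the $3$-secant & $6$ & one $2$-secant, two external lines \\ \hline
\end{tabular}
\end{center}

Conversely, these incidences with $A$ determine the number of long lines of each size, and hence the defect. The first row is the exceptional configuration of \cite[Lemma A.1(1b)]{LP}, and the other rows are the four configurations of \cite[Lemma A.1(2b)]{LP}, in the same order. (In the last of these, \cite{LP} describes the line $P_1P_3$ both as a $2$-secant and as an external line to $A$; the former is the correct reading.)

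\end{document}
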